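\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ind{\operatorname{Ind}}
\def\Nrd{\operatorname{Nrd}}
\def\Trd{\operatorname{Trd}}
\def\Tr{\operatorname{Tr}}
\def\Gal{\operatorname{Gal}}
\def\PGL{\mathrm{PGL}}
\def\SO{\mathrm{SO}}
\def\U{\mathrm{U}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\OO{\mathcal{O}}
\def\pp{\mathfrak{p}}

\begin{document}

\title[Zero weights for division algebras]
{On zero weights of representations\\ of local division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 22E50, Secondary 11S45, 11F27}

\begin{abstract}
Let $D$ be a central division algebra of degree $n$ over a
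nonarchimedean local field $F$. We determine the irreducible
representations of $D^\times/F^\times$ which contain a nonzero vector
fixed by some maximal torus. All of them do so if and only if $n$ is
squarefree. For $n\ne4$, the exceptions are twists of level zero
representations, and we list them. For $n=4$ and $F$ of characteristic
zero there are infinitely many exceptions, and they are given by a
Weil representation. No tameness assumption is made.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Let $F$ be a nonarchimedean local field of any characteristic, whose
residue field $k$ has $q$ elements and characteristic $p$. Let $D$ be
a central division algebra of degree $n\geq2$ over $F$, and set
\[ G=D^\times/F^\times. \]
This is a compact group. Its maximal tori are the subgroups
$E^\times/F^\times$, where $E$ is a separable maximal subfield of $D$.
Representations will always be smooth and complex. We say that a
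representation $\tau$ of $G$ \emph{has a zero weight} if
$\tau^{E^\times}\neq0$ for at least one such $E$.

\vskip 5pt

Every irreducible representation of a compact connected Lie group with
trivial center has a zero weight. For $G$ the matter is less simple,
since the torus has to be chosen in terms of the representation. For
example, if $\chi$ is a character of $F^\times$ of order $n$, then
$\chi\circ\Nrd$ is trivial on $E^\times$ only when $E$ is the class
field of $\chi$. One is led to the following problem.

\vskip 5pt

\noindent\underline{{\bf Zero Weight Problem for $G$}}
\vskip 5pt
\noindent Determine the irreducible representations of $G$ which have
a zero weight.

\vskip 10pt

By Weyl's integration formula, it is the same to ask for the
irreducible constituents of the conjugation representation of $G$ on
$L^2(G)$. For $n=2$ and $n=3$, the problem governs the nonvanishing of
theta lifts from $G$ to $\mathrm{Mp}_2$ and to $G_2$ respectively. As
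far as we know, it has been settled only for certain prime degrees,
where there turn out to be no exceptions; these results are recalled
below. In this paper we solve the problem for all $n$. The simplest
outcome is:

\begin{theorem}\label{T:main}
Every irreducible representation of $G$ has a zero weight if and only
if $n$ is squarefree.
\end{theorem}

To give the full answer we need some notation. Let
$v:D^\times\twoheadrightarrow\ZZ$ be the valuation, $\OO$ the maximal
order, $P$ its maximal ideal, and $U^i=1+P^i$. We write $k_n=\OO/P$.
For $d\mid n$, we let $k_d$ be the subfield of degree $d$ over $k$,
with norm maps $N_{d/h}:k_d\to k_h$. Fix a group
$\mu\cong k_n^\times$ of roots of unity in $D^\times$ and a prime
element $\Pi$ which normalizes $\mu$, such that $\varpi=\Pi^n$ is a
prime element of $F$.

For an irreducible representation $\tau$ of $G$, let $m(\tau)$ be the
least $m\geq0$ for which one can write
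\begin{equation}\label{E:twist}
\tau=\tau_0\otimes(\chi\circ\Nrd),
\end{equation}
with $\chi$ a character of $F^\times$ and $\tau_0$ a representation of
$D^\times/U^{m+1}$.

Suppose that $m(\tau)=0$. Moving a tame character into $\tau_0$, we
may take $\chi$ trivial on $\Nrd(\Pi)$ and on $\mu\cap F$. Since
$\tau$ is trivial on $F^\times$, the order $c$ of $\chi$ is then a
power of $p$ dividing $n$, and $\tau_0$ is a representation of
$(k_n^\times/k^\times)\rtimes\ZZ/n\ZZ$. Hence $d=\dim\tau$ divides
$n$, and
\[ \tau_0=\Ind_{J_d}^{D^\times}\Lambda,\qquad J_d=v^{-1}(d\ZZ), \]
where $\Lambda$ is a character of $J_d/U^1$ given by
\[ \Lambda|_\mu=\theta\circ N_{n/d},\qquad \Lambda(\Pi^d)=z. \]
Here $\theta$ is a character of $k_d^\times$ which is regular (it has
$d$ distinct conjugates over $k$), and the only constraints are
$\theta^{n/d}|_{k^\times}=1$ and $z^{n/d}=1$. For $h\mid d$, put
\[ w_h=\text{the order of }\theta|_{k_h^\times},\qquad
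M_h=w_h\cdot\frac{c}{\gcd(c,d/h)}. \]

\begin{theorem}\label{T:zero}
If $m(\tau)=0$, then $\tau$ has a zero weight if and only if there is
a divisor $h$ of $d$ such that $M_h$ divides $n/d$ and the order of
$z^{M_h}$ is prime to $d/h$. This is always the case when
$\gcd(d,n/d)=1$.
\end{theorem}

\begin{theorem}\label{T:positive}
If $m(\tau)>0$ and $n\neq4$, then $\tau$ has a zero weight.
\end{theorem}

Thus, for $n\ne4$ and $F$ of characteristic $0$, only finitely many
irreducible representations lack a zero weight. Degree $4$ is really
different. Assume that $F$ has characteristic $0$, and let $W$ be the
anisotropic skew-Hermitian space of dimension $3$ over the quaternion
division algebra over $F$. Its isometry group $\U(W)$ is the group of
$F$-points of an anisotropic form of $\SO_6$. For $n=4$, the isogeny
$\SO_6\to\PGL_4$ therefore gives a homomorphism
\[ \iota:\U(W)\longrightarrow G \]
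with kernel $\{\pm1\}$ and image of finite index (see \cite{kn}). Let
$\omega_W$ be the Weil representation of $\U(W)$ attached to the
Hermitian space of dimension $1$, normalized as in \S\ref{S:four}.

\begin{theorem}\label{T:four}
Let $n=4$ and let $F$ have characteristic $0$. For an irreducible
representation $\tau$ of $G$, the following are equivalent:
\begin{enumerate}[\rm (i)]
\item $\tau$ has no zero weight;
\item every irreducible constituent of $\tau\circ\iota$ occurs in
$\omega_W$;
\item some irreducible constituent of $\tau\circ\iota$ occurs in
$\omega_W$.
\end{enumerate}
There are infinitely many such $\tau$.
\end{theorem}

The case where $n=4$ and $F$ has positive characteristic reduces to
this theorem by passing to a close local field, as we explain at the
end of \S\ref{S:four}.

\vskip 5pt

Let us compare these results with earlier work.

\vskip 5pt

\begin{enumerate}[$\bullet$]
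\item For $n=2$ and $F$ of characteristic $0$, the existence of a zero
weight follows from Waldspurger's work \cite{w} on the Shimura
correspondence. We include a short proof by the Radon transform, which
is valid in all characteristics.
\vskip 5pt

\item Lonka and Tandon \cite{lt} studied zero weight spaces in the
tame case of prime degree. Gan and Savin \cite{gs1} showed that, for
$n=3$, the theta lift of $\tau$ to $G_2$ is nonzero exactly when
$\tau$ has a zero weight, and they appealed to \cite{lt} for $p\neq3$.
The case $p=3$ was left open, which caused an exception in their
parametrization of the $L$-packets of $G_2$
\cite[Main Theorem (vii)]{gs2}.
\vskip 5pt

\item That exception was recently removed by Takanashi \cite{ta}, by
global methods based on the stable twisted trace formula. So the case
$n=p=3$ of Theorem \ref{T:main} is not new in characteristic $0$,
although our proof of it is local and elementary. We know of no
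earlier solution for $n=p\geq5$ or for any composite $n$.
\vskip 5pt

\item For finite simple groups of Lie type, the constituents of the
conjugation representation were determined by Heide, Saxl, Tiep and
Zalesski \cite{hstz}. There too the exceptions come from Weil
representations, namely those of certain unitary groups. The groups
$\mathrm{SL}_2$ and $\mathrm{GL}_2$ over finite local rings were
studied by Tiep \cite{ti} and by Monteiro and Stasinski \cite{ms}.
\end{enumerate}

\vskip 5pt

The proof of Theorem \ref{T:positive} does not use the classification
of the representations of $D^\times$. We look for a subfield in
sufficiently general position with respect to a character of a deep
congruence subgroup occurring in $\tau$. A commutator argument, of a
kind familiar from Heisenberg groups and from character computations
such as \cite{ch}, then gives a fixed vector. When $p\mid n$, the
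character $\chi$ in \eqref{E:twist} can be far more ramified than
$\tau_0$, and we neutralize it by choosing the subfield through class
field theory. For Theorem \ref{T:four}, the main input is the
conservation relation of Sun and Zhu \cite{sz}, whose proof rests on
the doubling argument of Kudla and Rallis \cite{kr}.

\vskip 10pt

\section{\bf Proof of Theorem \ref{T:zero}}\label{S:zero}

We use freely the structure theory of $D$ (see
\cite[\S\S14, 31]{re}). In particular, every extension of $F$ of
degree dividing $n$ embeds in $D$. Subfields of $D$ are understood to
contain $F$. For a local field $E$, the symbols $\OO_E$, $\pp_E$ and
$U^i_E=1+\pp_E^i$ have their usual meaning. Conjugation by
$x\in D^\times$ acts on $k_n$ as $\sigma^{v(x)}$, for a fixed
generator $\sigma$ of $\Gal(k_n/k)$.

For $f\mid n$, let $K_f\subset F[\mu]$ be the unramified extension of
degree $f$ and let $D_f$ be its centralizer. This is a central
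division algebra of degree $n/f$ over $K_f$, with prime element
$\Pi^f$.

\begin{lemma}\label{L:fields}
Up to conjugacy, the maximal subfields of $D$ of residue degree $f$
are the fields $E=K_f[\pi]$, with $\pi$ a prime element of $D_f$. The
image of $E^\times$ in $D^\times/U^N$ depends only on $\pi U^N$.
Consequently, one may allow inseparable $E$ in the definition of a
zero weight.
\end{lemma}

\begin{proof}
The first statement follows from the Skolem--Noether theorem. The
second holds because $E^\times$ is topologically generated by
$\mu\cap K_f$, $\pi$ and the elements $1+\zeta\pi^i$ with
$\zeta\in\mu\cap K_f$ and $i\geq1$. For the third, note that the
elements separable over $K_f$ are dense in $D_f$.
\end{proof}

Now let $m(\tau)=0$. By Mackey theory, $\tau$ has a zero weight if and
only if $\Lambda\cdot(\chi\circ\Nrd)$ is trivial on $E^\times\cap J_d$
for some maximal subfield $E$. Let $E$ have residue degree $f$ and
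prime element $\pi\in u\Pi^fU^1$, with $u\in\mu\cong k_n^\times$. Write
\[ h=\gcd(f,d),\qquad f=hf'. \]
The pairs $(h,f')$ which arise from divisors $f$ of $n$ are exactly
those with $h\mid d$, $f'\mid n/d$ and $\gcd(f',d/h)=1$.

The group $E^\times\cap J_d$ is generated by the roots of unity of
order prime to $p$ in $E$, by $U_E^1$, and by $\pi^{d/h}$. For
$x\in k_f^\times$ we have $N_{n/d}(x)=N_{f/h}(x)^{n/(df')}$. Moreover,
\[ (u\Pi^f)^{d/h}=\Big(\prod_{0\leq i<d/h}\sigma^{fi}(u)\Big)\Pi^{df'}, \]
and $\sigma^f$ generates $\Gal(k_d/k_h)$. So the three sets of
generators give the three conditions
\begin{enumerate}[(A)]
\item $w_h$ divides $n/(df')$;
\item $\chi\circ N_{E/F}$ is unramified;
\item $\theta(N_{n/h}u)\cdot\chi(N_{E/F}\pi)^{d/h}\cdot z^{f'}=1$.
\end{enumerate}

\vskip 5pt

Suppose that these hold. The class field of $\chi$ is totally ramified
of degree $c$, so (B) implies that $c$ divides the ramification index
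$n/f=(n/(df'))\cdot(d/h)$ of $E$. As $w_h$ is prime to $p$, we have
\begin{equation}\label{E:div}
\text{(A) holds and } c\mid n/f \iff M_h\mid n/(df').
\end{equation}
In particular $M_h\mid n/d$. By (C) we have $z^{f'M_h}=1$, so the
order of $z^{M_h}$ is prime to $d/h$.

\vskip 5pt

Conversely, let $h$ be as in the theorem. Let $f'$ be the order of
$z^{M_h}$ and put $f=hf'$. Since $z^{n/d}=1$, we have
$f'M_h\mid n/d$. By \eqref{E:div}, (A) holds and $c\mid n/f$.

Put $K=K_f$ and $\chi_K=\chi\circ N_{K/F}$. The restriction of
$\chi_K$ to $U_K^1$ has order $c$. Given any prime element $\varpi'$
of $K$, consider the character of $K^\times$ which agrees with
$\chi_K$ on units and is trivial on $\varpi'$. Its class field $K'$ is
totally ramified of degree $c$ over $K$, and has a prime element
$\pi'$ of norm $\varpi'$. Let $E=K'(\pi)$, where
$\pi^t=(-1)^{t-1}\pi'$ and $t=n/(fc)$, and embed $E$ in $D_f$ over
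$K$. Then $E$ is a maximal subfield satisfying (B), and
$N_{E/K}\pi=\varpi'$. Therefore
\[ N_{n/f}(u)=\varpi'/\Nrd_{D_f/K}(\Pi^f)\bmod\pp_K,\qquad
\chi(N_{E/F}\pi)=\chi_K(\varpi'). \]
By choosing the coset $\varpi'U_K^1$ we can make the first quantity
any element of $k_f^\times$. By choosing $\varpi'$ within this coset
we can make the second any $c$-th root of unity. Hence
$\theta(N_{n/h}u)\,\chi(N_{E/F}\pi)^{d/h}$ can be made equal to any
$M_h$-th root of unity, and in particular to $z^{-f'}$. This gives
(C).

\vskip 5pt

Finally, $M_1$ always divides $n/d$, because $w_1\mid n/d$ and
$c\mid n$. If $\gcd(d,n/d)=1$, then the order of $z$ is prime to $d$,
and we may take $h=1$. Theorem \ref{T:zero} is proved.

\vskip 10pt

\section{\bf Special Case of Theorem \ref{T:positive}}\label{S:prime}

In this section we treat the prime degrees, to which the general case
will be reduced.

\begin{theorem}\label{T:prime}
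If $n$ is prime, then every irreducible representation of $G$ has a
zero weight.
\end{theorem}

We begin with two lemmas in which $n$ is arbitrary. Fix a character
$\psi$ of $F$ which is trivial on $\pp_F$ but not on $\OO_F$, and
denote the induced character of $k$ by $\psi$ as well. On $\OO$, the
reduced trace induces the trace $\Tr:k_n\to k$. If $m\geq s>m/2$, the
characters of $U^s/U^{m+1}$ are
\[ \psi_\alpha(1+x)=\psi(\Trd(\alpha x)),\qquad
\alpha\in P^{-m}/P^{1-s}. \]

Suppose that $m=m(\tau)>0$. Write $\tau$ as in \eqref{E:twist} and put
$j=\lfloor m/n\rfloor$. If $\psi_\alpha$ occurs in $\tau_0|_{U^s}$,
then
\begin{equation}\label{E:minimal}
\alpha\notin F+P^{1-m}.
\end{equation}
Indeed, otherwise $\psi_\alpha|_{U^m}$ would be trivial, or else we
would have $m=nj$ and it would factor through $\Nrd$, since
$\Nrd(1+x)\equiv1+\Trd x$ modulo $\pp_F^{j+1}$ for $x\in P^{nj}$. In
both cases a twist of $\tau_0$ would be trivial on $U^m$.

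We say that $x\in D^\times$ \emph{fixes $\alpha$ modulo $P^i$} if
$x^{-1}\alpha x-\alpha\in P^i$.

\begin{lemma}\label{L:key}
Let $m\geq s>m/2$, let $\psi_\alpha$ occur in $\tau_0|_{U^s}$, and put
$\lambda=\psi_\alpha\cdot(\chi\circ\Nrd)|_{U^s}$. Let $E$ be a
subfield of $D$ and put $\Omega=E^\times\smallsetminus F^\times U_E^1$.
Assume that
\begin{itemize}
\item[(a)] $\lambda$ is trivial on $E\cap U^s$,
\end{itemize}
and that one of the following holds:
\begin{itemize}
\item[(b1)] $s=m$, and no element of $\Omega$ fixes $\alpha$ modulo
$P^{1-m}$;
\item[(b2)] $2\leq s<m$, no element of $\Omega$ fixes $\alpha$ modulo
$P^{2-m}$, and no element of $\Omega$ of valuation $s-1$ fixes
$\alpha$ modulo $P^{1-m}$.
\end{itemize}
Then $\tau^{E^\times}\neq0$.
\end{lemma}

\begin{proof}
Let $\tau_\lambda\neq0$ be the $\lambda$-eigenspace of $U^s$ in
$\tau$, and let $S$ be the stabilizer of $\lambda$ in $E^\times$. The
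subgroup $S_0=F^\times(E\cap U^s)$ has finite index in $S$ and acts
trivially on $\tau_\lambda$. We claim that every
$t\in S\smallsetminus S_0$ has trace $0$ on $\tau_\lambda$. Granting
this, $S$ fixes a nonzero vector of $\tau_\lambda$. The translates of
this vector under $E^\times/S$ lie in distinct eigenspaces, so their
sum is a nonzero vector fixed by $E^\times$.

To prove the claim, we attach to $t$ an element $x\in\Omega$ and an
integer $0\leq i<s$. If $t\in\Omega$, take $x=t$ and $i=0$. Otherwise,
multiply $t$ by an element of $F^\times$ so that $t=1+x$ with
$i=v(x)\geq1$ as large as possible; maximality forces $x\in\Omega$. In
both cases
\[ v(t^{-1}\alpha t-\alpha)=i+v(x^{-1}\alpha x-\alpha)
=i-m+\epsilon \]
for some $\epsilon\geq0$. By hypothesis, either $\epsilon=0$, or else
$\epsilon=1$, $s<m$ and $i\leq s-2$. Put $l=m-i-\epsilon$. In either
case,
\[ l+s>m,\qquad l+i\geq s,\qquad 2l+i>m. \]

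Let $y=1+Y$ with $Y\in P^l$. By the first inequality, $y$ fixes
$\lambda$. Since $tYt^{-1}-Y\in P^{l+i}$, the other two show that the
commutator
\[ [t,y]=tyt^{-1}y^{-1}=1+(tYt^{-1}-Y)(1+Y)^{-1} \]
lies in $U^s$, and that
\[ \lambda([t,y])=\psi\big(\Trd(\alpha(tYt^{-1}-Y))\big)
=\psi\big(\Trd((t^{-1}\alpha t-\alpha)Y)\big). \]
As $t^{-1}\alpha t-\alpha$ has valuation $-l$, we can choose $Y$ so
that this is not $1$. On $\tau_\lambda$ we have
$\tau(t)=\lambda([t,y])\,\tau(y)\tau(t)\tau(y)^{-1}$, and the claim
follows on taking traces.
\end{proof}

The second lemma takes care of the factor $\chi\circ\Nrd$ in
condition (a).

\begin{lemma}\label{L:wild}
Let $e\geq1$ and $j\geq0$, and let $\eta$ be a character of $F^\times$
such that $\eta^e$ is trivial on $U_F^{j+1}$. There is a totally
ramified extension $E/F$ of degree $e$, possibly inseparable, such
that $\eta\circ N_{E/F}$ is trivial on $U_E^{ej+1}$.
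\end{lemma}

\begin{proof}
If $e=e_1e_2$, we may apply the statement to $(F,\eta^{e_2},e_1,j)$,
obtaining a field $E_1$, and then to
$(E_1,\eta\circ N_{E_1/F},e_2,e_1j)$. So we may assume that $e$ is
prime. If $e\neq p$, then $\eta$ is itself trivial on $U_F^{j+1}$, and
any totally ramified $E$ will do. Let $e=p$.

Suppose first that $\eta$ is trivial on $U_F^{pj+1}$, and take
$E=F(\pi)$ with $\pi^p=\varpi$. The group $U_E^{pj+1}$ is
topologically generated by the elements $1+a\pi^i$ with $a\in\OO_F$
and $i>pj$. Such an element has norm $1-(-a)^p\varpi^i$ if $p\nmid i$,
and norm $(1+a\varpi^{i/p})^p$ if $p\mid i$. Both are killed by
$\eta$.

Suppose now that $\eta$ is nontrivial on $U_F^{pj+1}$. Let
$e_F\leq\infty$ be the valuation of $p$ in $F$. Then $j<e_F/(p-1)$,
since otherwise $(U_F^{j+1})^p=U_F^{j+1+e_F}\supset U_F^{pj+1}$.
Hence, for $1\leq i\leq j$, the $p$-th power map sends
$U_F^i\smallsetminus U_F^{i+1}$ into
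$U_F^{pi}\smallsetminus U_F^{pi+1}$. It follows that
\[ U_F^{pj+1}\cap F^{\times p}\subset(U_F^{j+1})^p\subset\ker\eta. \]
So there is a character $\eta_0$ of $F^\times$ of order $p$ which
agrees with $\eta$ on $U_F^{pj+1}$. Its class field $E$ is totally
ramified, with ramification break greater than $pj$. By
\cite[Ch.~V, \S3]{se}, we have
$N_{E/F}(U_E^{pj+1})\subset U_F^{pj+1}$. Thus
$\eta\circ N_{E/F}=\eta_0\circ N_{E/F}=1$ on $U_E^{pj+1}$.
\end{proof}

We return to $\tau$. Since $\tau$ is trivial on $F^\times$ and
$U_F^{j+1}\subset U^{m+1}$, the character $\chi^n$ is trivial on
$U_F^{j+1}$. Given a divisor $r$ of $n$, apply Lemma \ref{L:wild} with
$\eta=\chi^r$ and $e=n/r$. Adjoin to the resulting field an $r$-th
root of a prime element, and embed this extension of degree $n$ in
$D$. We obtain a prime element $\pi$ of $D$ and a totally ramified
subfield
\[ E_r=F[\pi^r],\qquad [E_r:F]=n/r, \]
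such that
\begin{equation}\label{E:adapted}
\chi\circ\Nrd\ \text{ is trivial on }\ E_r\cap U^{nj+1}.
\end{equation}
Note that $v(E_r^\times)=r\ZZ$, and that
$E_r^\times/F^\times U^1_{E_r}$ is cyclic of order $n/r$, generated by
$\pi^r$. Let us examine the hypotheses of Lemma \ref{L:key} for
$E=E_r$.

\vskip 5pt

\begin{enumerate}[$\bullet$]
\item Suppose that $n\nmid m$. Take $s=m$ and put $g=\gcd(m,n)$. Write
$\alpha\equiv b\pi^{-m}$ modulo $P^{1-m}$, with $b\in k_n^\times$. We
are free to conjugate $\alpha$ by $u\in\mu$, which multiplies $b$ by
$u/\sigma^{-m}(u)$. By Hilbert's Theorem 90, we may thus take for $b$
any element of a certain fibre $X$ of
$N_{n/g}:k_n^\times\to k_g^\times$.

Since $m>nj$, the character $\chi\circ\Nrd$ is trivial on
$E_r\cap U^m$. Also $\psi_\alpha(1+\gamma\pi^m)=\psi(\gamma\Tr b)$ for
$\gamma\in\OO_F$, and conjugation by $\pi$ sends $b$ to $\sigma(b)$.
Hence
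\begin{equation}\label{E:first}
\begin{cases}
\text{(a) holds if $r\nmid m$ or if $\Tr b=0$;}\\
\text{(b1) holds if $k(b)=k_n$.}
\end{cases}
\end{equation}

\vskip 5pt

\item Suppose that $m=nj$. By \eqref{E:minimal}, the residue $a\in k_n$
of $\varpi^j\alpha$ has degree $d>1$ over $k$, and
\begin{equation}\label{E:second}
x \text{ fixes $\alpha$ modulo } P^{1-m}\iff d\mid v(x).
\end{equation}
We have $E_r\cap U^m=U_F^j\cdot(E_r\cap U^{m+1})$. The character
$\lambda$ is trivial on the first factor because it occurs in $\tau$,
and on the second by \eqref{E:adapted}. So, for any $s$,
\begin{equation}\label{E:top}
\lambda\ \text{ is trivial on }\ E_r\cap U^m.
\end{equation}
\end{enumerate}

\vskip 5pt

We can now prove Theorem \ref{T:prime}.

\vskip 5pt

\noindent{\bf \underline{Case 1: $n$ is an odd prime}.}
\vskip 5pt

By Theorem \ref{T:zero}, we may assume that $m=m(\tau)>0$. We apply
Lemma \ref{L:key} with $s=m$ and $E$ maximal.

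If $n\mid m$, then $d=n$, and $E_1$ satisfies (a) and (b1) by
\eqref{E:second} and \eqref{E:top}.

If $n\nmid m$ and $n\neq p$, take $E=K_n$. Here $\chi$ is trivial on
$U_F^{j+1}$, and $E\cap U^m=U_E^{j+1}\subset U^{m+1}$, so (a) holds.
Condition (b1) holds because the fixed field of $\sigma^m$ is $k$.

If $n\nmid m$ and $n=p$, take $E=E_1$. The kernel of $\Tr$ has
dimension $p-1\geq2$, so it contains an element $b\notin k$. Since
every element of $k^\times$ is a $p$-th power, we can scale $b$ by
$k^\times$ so that it lies in $X$. Now use \eqref{E:first}.

\vskip 10pt

\noindent{\bf \underline{Case 2: $n=2$}.}
\vskip 5pt

Suppose that $\tau^{E^\times}=0$ for all quadratic subfields $E$.
Consider the operator-valued function
\[ \Phi(x)=|\Nrd x|^{-1}\,\tau(x),\qquad x\in D^\times, \]
which satisfies $\Phi(tx)=|t|^{-2}\Phi(x)$ for $t\in F^\times$. The
set $C=\OO\smallsetminus\varpi\OO$ is a fundamental domain for
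$\varpi^{\ZZ}$ in $D^\times$. Every $2$-dimensional $F$-subspace of
$D$ has the form $yE$, with $y\in D^\times$ and $E$ a quadratic
subfield, and $|\Nrd x|^{-1}dx$ is a Haar measure on $E^\times$. The
integral of $\Phi$ over $C\cap yE$ is therefore a multiple of
\begin{equation}\label{E:plane}
\tau(y)\int_{E^\times/\varpi^{\ZZ}}\tau(x)\,d^\times x=0.
\end{equation}

Let $Z\subset D$ be a subspace of dimension $3$. Then $\Phi$ is
locally integrable on $Z$. For a nonzero linear form $\xi$ on $Z$,
homogeneity gives, for a suitable Haar measure $dt$,
\[ \int_{Z\cap\varpi^{-N}\OO}\Phi(x)\psi(\xi(x))\,dx
=\int_{Z\cap C}\Phi(x)\int_{\pp_F^{-N}}\psi(t\xi(x))\,dt\,dx. \]
The inner integral is a multiple of the characteristic function of the
set $\{\xi(x)\in\pp_F^{N+1}\}$, and $\Phi\cdot1_C$ is invariant under
translation by a lattice. So for $N$ large, locally uniformly in
$\xi\neq0$, the right side is a multiple of the integral of $\Phi$
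over $C\cap\ker\xi$. This vanishes by \eqref{E:plane}. Hence the
Fourier transform of $\Phi|_Z$ is supported at $0$, and $\Phi|_Z$ is
constant. This is absurd, since $\Phi$ is nowhere zero and homogeneous
of degree $-2$.

\vskip 5pt

In view of Lemma \ref{L:fields}, Theorem \ref{T:prime} is proved.

\vskip 10pt

\section{\bf Proof of Theorems \ref{T:positive} and \ref{T:main}}

Theorem \ref{T:prime} lets us work with subfields which are not
maximal.

\begin{lemma}\label{L:reduce}
Let $E$ be a subfield of $D$ such that $n/[E:F]$ is $1$ or a prime. If
$\tau^{E^\times}\neq0$, then $\tau$ has a zero weight.
\end{lemma}

\begin{proof}
The centralizer $B$ of $E$ is a central division algebra of degree
$n/[E:F]$ over $E$, and $B^\times/E^\times$ acts on $\tau^{E^\times}$.
If $B\neq E$, apply Theorem \ref{T:prime} to an irreducible
constituent. A maximal subfield of $B$ is a maximal subfield of $D$,
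so we conclude by Lemma \ref{L:fields}.
\end{proof}

We also need the following fact about finite fields. Its proof is a
counting argument, which is given in \S\ref{S:finite}.

\begin{prop}\label{P:finite}
Let $n\geq6$, let $g$ be a proper divisor of $n$, and let $X$ be a
fibre of $N_{n/g}:k_n^\times\to k_g^\times$.
\begin{enumerate}[\rm (i)]
\item There is $b\in X$ with $k(b)=k_n$.
\item If every prime factor of $n$ divides $g$, there is $b\in X$ with
$k(b)=k_n$ and $\Tr b=0$.
\end{enumerate}
\end{prop}

Let us prove Theorem \ref{T:positive}. By Theorem \ref{T:prime}, we
may assume that $n$ is composite, so that $n\geq6$. We keep the
notation of \S\ref{S:prime}. It suffices to verify the hypotheses of
Lemma \ref{L:key} for a field $E_r$, with $r$ equal to $1$ or to a
prime.

\vskip 5pt

\noindent{\bf \underline{Case 1: $n\nmid m$}.}
\vskip 5pt

If some prime factor of $n$ does not divide $m$, let $r$ be this prime
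and choose $b$ by Proposition \ref{P:finite}(i). Otherwise, let $r=1$
and choose $b$ by Proposition \ref{P:finite}(ii). In both situations,
\eqref{E:first} gives (a) and (b1).

\vskip 10pt

\noindent{\bf \underline{Case 2: $m=nj$}.}
\vskip 5pt

Here (b1) may fail, and we use (b2). Let $r$ be the largest prime
factor of $n$ and let $E=E_r$. The integer $d$ in \eqref{E:second}
depends only on $\tau_0$, because the characters of $U^m$ occurring in
$\tau_0$ are conjugate. Put
\[ s=\begin{cases} m-2&\text{if $r=d=2$;}\\
m-1&\text{otherwise.}\end{cases} \]
Since $m\geq6$, we have $s>m/2$ and $s\geq2$. Both $r$ and $d$ divide
$m$, so they cannot both divide $s-1$. By \eqref{E:second}, the last
requirement of (b2) therefore holds.

Choose $\alpha$ so that $\psi_\alpha$ occurs in $\tau_0|_{U^s}$. For
$y\in k_n$, choose a lift $\tilde y\in\OO$, with $\tilde0=0$, and put
\[ Y=\tilde y\pi,\qquad \alpha_y=(1+Y)\alpha(1+Y)^{-1}. \]
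Then $\psi_{\alpha_y}$ also occurs in $\tau_0|_{U^s}$. We write
$\lambda_y=\psi_{\alpha_y}\cdot(\chi\circ\Nrd)|_{U^s}$. With
$\delta=\sigma(a)-a\neq0$, we have
\begin{align}
\alpha_y&\equiv\alpha+(Y\alpha-\alpha Y)-(Y\alpha-\alpha Y)Y
&&\pmod{P^{3-m}},\label{E:expand}\\
Y\alpha-\alpha Y&\equiv\varpi^{-j}\delta y\pi
&&\pmod{P^{2-m}}.\label{E:bracket}
\end{align}

The stabilizer in $E^\times$ of $\alpha_y$ modulo $P^{2-m}$ contains
$F^\times U_E^1$, since $U_E^1\subset U^2$. If it is larger, then it
contains $\pi^{n/\ell}$ for some prime $\ell\mid n/r$. If
$\pi^{n/\ell}$ fixes both $\alpha_y$ and $\alpha_{y'}$ modulo
$P^{2-m}$, then $\delta(y-y')\in k_{n/\ell}$, by \eqref{E:expand} and
\eqref{E:bracket}. Hence $\alpha_y$ satisfies (b2) for all but at most
\begin{equation}\label{E:bad}
\sum_{\ell\mid n}q^{n/\ell}<q^n
\end{equation}
values of $y$, where $\ell$ runs over primes.

If $s=m-1$, then $E\cap U^s=E\cap U^m$. So (a) holds for every $y$ by
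\eqref{E:top}, and we are done.

\vskip 5pt

It remains to treat $r=d=2$. Then $n\geq8$ is a power of $2$, and the
sum in \eqref{E:bad} is $q^{n/2}$. By \eqref{E:top}, $\lambda_y$
defines a character of $(E\cap U^{m-2})/(E\cap U^m)$. We identify this
group with $k$ by $\gamma\mapsto1+\gamma\pi^{m-2}$. The character is
then $\gamma\mapsto\psi(\gamma R(y))$ for some $R(y)\in k$, and (a)
says that $R(y)=0$. Now $R(y)-R(0)$ is the residue of
$\Trd((\alpha_y-\alpha)\pi^{m-2})$, which we compute from
\eqref{E:expand}.

The first term contributes
\[ \Trd\big((Y\alpha-\alpha Y)\pi^{m-2}\big)
=\Trd\big(Y(\alpha\pi^{m-2}-\pi^{m-2}\alpha)\big). \]
By \eqref{E:second}, $\alpha\pi^{m-2}-\pi^{m-2}\alpha\in P^{-1}$. So
this trace is integral, and its residue is a $k$-linear function
$L(y)$. The second term is given by \eqref{E:bracket}. If
$\kappa\in k^\times$ is the residue of the unit $\varpi^{-j}\pi^m$ of
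$E$, we find
\[ R(y)=R(0)+L(y)-\kappa\,Q(y),\qquad Q(y)=\Tr(\delta\,y\,\sigma(y)). \]
Since $d=2$, we have $\sigma(\delta)=-\delta$. So the polar form of
the quadratic form $Q$ is
\[ (y,y')\longmapsto
\Tr\big(y'\delta\,(\sigma(y)-\sigma^{-1}(y))\big). \]
Its radical is $k_2$, and its rank is $n-2\geq6$. Thus $Q$ has a
hyperbolic plane as an orthogonal summand. In suitable affine
coordinates on $k_n$, the equation $R(y)=0$ now reads
\[ y_1y_2=R'(y_3,\dots,y_n) \]
for some polynomial $R'$. It has at least $(q-1)q^{n-2}>q^{n/2}$
solutions. For one of them, $\alpha_y$ satisfies both (a) and (b2).
This proves Theorem \ref{T:positive}.

\vskip 10pt

We turn to Theorem \ref{T:main}. If $n$ is squarefree, then every
irreducible representation has a zero weight, by Theorems \ref{T:zero}
and \ref{T:positive}.

Suppose that $\ell^2\mid n$ for a prime $\ell$. In Theorem
\ref{T:zero}, take $d=n/\ell$, $\chi=1$ and $z$ of order $\ell$, so
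that $M_h=w_h$. The resulting representation has no zero weight,
provided that $\theta$ is a regular character of $k_d^\times/k^\times$
such that, for all $h\mid d$,
\begin{equation}\label{E:goal}
w_h\mid\ell\quad\Longrightarrow\quad w_h=1\ \text{ and }\ \ell\mid d/h.
\end{equation}
A character of $k_d^\times$ of order greater than $q^{d/2}$ is
regular. Put $[h]=(q^h-1)/(q-1)$, and let $\theta_0$ be a faithful
character of $k_d^\times/k^\times$. It has order $[d]>q^{d/2}$, and
its restriction to $k_h^\times$ has order $[h]$.

If $[h]\neq\ell$ for all $h\mid d$, then $\theta=\theta_0$ satisfies
\eqref{E:goal}. Otherwise, let $[h_0]=\ell$ with $h_0\mid d$. Then
$h_0<\ell$, so $\ell h_0\mid d$. Take $\theta=\theta_0^\ell$, whose
order is $[d]/[h_0]>q^{d-h_0}\geq q^{d/2}$. If $w_h\mid\ell$, then
$[h]\mid\ell^2$. The equality $[h]=\ell^2$ would make $h$ a proper
multiple of $h_0$, whence $[h]\geq\ell(q^{h_0}+1)>\ell^2$, which is
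absurd. So $h\in\{1,h_0\}$, and \eqref{E:goal} holds again. This
proves Theorem \ref{T:main}.

\vskip 10pt

\section{\bf Proof of Theorem \ref{T:four}}\label{S:four}

Let $F$ have characteristic $0$. Let $H$ be the quaternion division
algebra over $F$, and let $V$ be the Hermitian space of dimension $1$
over $H$. For the moment, let $W$ be any skew-Hermitian space over
$H$, of dimension $N\geq1$.

The group $\U(W)$ acts on the oscillator representation attached to
$\psi$ and to the symplectic space $W\otimes_HV$, and the action is
unique up to a character. We normalize it as Kudla does \cite{ku}, by
restriction from the doubled space $W^\square=W\oplus W^-$. Namely,
let $W^\Delta\subset W^\square$ be the diagonal. The oscillator
representation for $W^\square\otimes_HV$ has a unique line of linear
forms invariant under the Lagrangian $W^\Delta\otimes_HV$. One
requires that the stabilizer of $W^\Delta$ in $\U(W^\square)$ act on
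this line by a positive character. The conjugates of this parabolic
subgroup generate $\U(W^\square)$, so the requirement determines the
action. We write $\omega_W$ for the resulting representation of
$\U(W)$.

This normalization is compatible with restriction of scalars. Suppose
that $L/F$ has odd degree, and that $W$ comes from a skew-Hermitian
space $W'$ over $H\otimes_FL$ by taking the trace of the form. Then
the two Lagrangians are the same, and the parabolic subgroup for $W'$
lies in that for $W$. Hence
\begin{equation}\label{E:res}
\omega_W|_{\U(W')}\cong\omega_{W'},
\end{equation}
where $\omega_{W'}$ is formed over $L$ with $\psi\circ\Tr_{L/F}$.

\vskip 5pt

We use the following case of the conservation relation.

\begin{prop}[Sun--Zhu]\label{P:sz}
Let $\rho$ be an irreducible representation of $\U(W)$. Exactly one of
the spaces
\[ \Hom_{\U(W)}(\omega_W,\rho),\qquad
\Hom_{\U(W)}(C_c^\infty(W^{N-1}),\rho) \]
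is nonzero. In particular, if $N=1$, then $\omega_W$ has no nonzero
invariant vector.
\end{prop}

Indeed, by \cite[Theorem 1.10]{sz}, the dimensions at which $\rho$
first occurs in the towers of odd and of even dimensional Hermitian
spaces add up to $2N+1$. The representation $\omega_W$ belongs to
dimension $1$, and $C_c^\infty(W^{N-1})$, with its linear action,
belongs to dimension $2N-2$.

\vskip 5pt

From now on, $W$ is anisotropic of dimension $3$. For an $H$-line
$W_1\subset W$, we regard $\U(W_1)$ as the pointwise stabilizer of
$W_1^\perp$. The stabilizer of any point of $W^2$ contains such a
subgroup, and each such subgroup is the stabilizer of a point. Since
$\U(W)$ is compact, Proposition \ref{P:sz} says that
\begin{equation}\label{E:criterion}
\rho\text{ occurs in }\omega_W\iff
\rho^{\U(W_1)}=0\text{ for every line }W_1\subset W.
\end{equation}

\vskip 5pt

\begin{enumerate}[$\bullet$]
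\item We show that (i) implies (ii). The group $\U(W_1)$ consists of
the $F$-points of a $1$-dimensional torus. Over $\overline F$ this
torus is the standard $\SO_2\subset\SO_6$, and the isogeny maps it
isomorphically onto $\{\mathrm{diag}(t,t,1,1)\}\subset\PGL_4$. The
preimage of the latter in $\mathrm{GL}_4$ is the unit group of a
$2$-dimensional subalgebra, which is defined over $F$. Therefore
\[ \iota(\U(W_1))=E^\times/F^\times \]
for a quadratic subfield $E$ of $D$. If a constituent of
$\tau\circ\iota$ does not occur in $\omega_W$, then
\eqref{E:criterion} gives $\tau^{E^\times}\neq0$ for such an $E$. By
Lemma \ref{L:reduce}, $\tau$ then has a zero weight.

\vskip 5pt

\item It is clear that (ii) implies (iii).

\vskip 5pt

\item We show that (iii) implies (i). Let $\rho\subset\tau\circ\iota$
be irreducible and occur in $\omega_W$. Suppose that a maximal torus
of $G$ fixes a nonzero vector of $\tau$. Some $G$-translate of this
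vector has nonzero orthogonal projection to $\rho$. So $\rho^T\neq0$
for some maximal torus $T$ of $\U(W)$.

Such a torus has the form $T=\{x\in A:xx^*=1\}$. Here
$A\subset\End_H(W)$ is an \'etale subalgebra of dimension $6$, stable
under the adjoint involution $*$, whose subalgebra $L$ of fixed points
has dimension $3$.

If $L$ is not a field, then it has a factor $F$. The corresponding
idempotent cuts out a line $W_1$ with $\U(W_1)\subset T$, which
contradicts \eqref{E:criterion}.

If $L$ is a field, then $H\otimes_FL$ is a division algebra. As $L$ is
self-adjoint, $W$ comes from a skew-Hermitian space $W'$ of dimension
$1$ over $H\otimes_FL$, and $T=\U(W')$. By \eqref{E:res} and the last
statement of Proposition \ref{P:sz}, applied over $L$, we have
$\omega_W^T=0$. This is again a contradiction.

\vskip 5pt

\item Finally, we show that there are infinitely many such $\tau$. The
subspace of $\omega_W$ on which $-1$ acts trivially is one of the two
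halves of the oscillator representation, so it has infinite dimension.
Both $\U(W)$ and $\U(V)$ are compact. By Howe duality for this pair
\cite{gsun}, each $\U(W)$-isotypic component of $\omega_W$ is
irreducible under $\U(W)\times\U(V)$, and hence has finite dimension.
So infinitely many irreducible representations of $\U(W)/\{\pm1\}$
occur in $\omega_W$. Each of them is contained in some
$\tau\circ\iota$, and each $\tau$ contains only finitely many.
\end{enumerate}

\vskip 5pt

Theorem \ref{T:four} is proved.

\vskip 10pt

We add the promised reduction for $F=k(\!(\varpi)\!)$. Let $n=4$, and
choose $N$ so that $\tau$ is trivial on $U^{4N}$. Let $F'$ be a finite
extension of $\mathbb{Q}_p$ with residue field $k$ and ramification
index at least $N$. Let $D'$ be the division algebra over $F'$ with
the same invariant as $D$, and mark its data with primes. There is a
ring isomorphism $\OO/P^{4N}\cong\OO'/{P'}^{4N}$ which matches $\mu$
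with $\mu'$ and $\Pi$ with $\Pi'$. It induces an isomorphism
\[ D^\times/F^\times U^{4N}\cong
{D'}^{\times}/{F'}^{\times}{U'}^{4N}. \]
By Lemma \ref{L:fields} and the generators listed in its proof, this
matches the images of the maximal tori on the two sides. So $\tau$ has
a zero weight if and only if the corresponding representation of
${D'}^{\times}/{F'}^{\times}$ has one, and this is decided by Theorem
\ref{T:four}.

\vskip 10pt

\section{\bf Proof of Proposition \ref{P:finite}}\label{S:finite}

Let $X=N_{n/g}^{-1}(\nu)$, so that
\[ |X|=\frac{q^n-1}{q^g-1}>q^{n-g}. \]
Let $B$ be the number of $b\in X$ with $k(b)\neq k_n$, and let $A$ be
the number of $b\in X$ with $\Tr b=0$. We must show that $|X|>B$, and
that $A>B$ under the hypothesis of (ii). That hypothesis forces $n$
not to be squarefree, so that $n=8$, $n=9$ or $n\geq12$.

We have
\begin{equation}\label{E:count}
A=\frac1q\Big(|X|+\sum_{\gamma\in k^\times}S_\gamma\Big),\qquad
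S_\gamma=\sum_{b\in X}\psi(\gamma\Tr b).
\end{equation}
Expanding the characteristic function of $X$ in the characters $\eta$
of $k_g^\times$ gives
\begin{equation}\label{E:gauss}
S_\gamma=\frac1{q^g-1}\sum_\eta\eta(\nu)^{-1}
\sum_{b\in k_n^\times}\eta(N_{n/g}b)\,\psi(\gamma\Tr b).
\end{equation}

\vskip 5pt

\noindent{\bf \underline{Case 1: $g\leq n/3$}.}
\vskip 5pt

A proper subfield of $k_n$ containing $k$ has degree $n/2$ or degree
at most $n/3$. Hence
\[ B<q^{n/2}+2q^{n/3}. \]
Since $q^{n/6}\geq2$, the right side is at most $q^{2n/3}<|X|$. This
proves (i).

The inner sums in \eqref{E:gauss} are Gauss sums, so
$|S_\gamma|\leq q^{n/2}$. By \eqref{E:count},
\[ A>q^{n-g-1}-(1-q^{-1})\,q^{n/2}. \]
Under the hypothesis of (ii), there are three possibilities.

\begin{enumerate}[$\bullet$]
\item If $n=8$, then $g=2$, and $A>q^5-q^4\geq q^4>B$.
\item If $n=9$, then $g=3$, and
$A>q^3(q^2-q^{3/2}+q^{1/2})>q^3>B$.
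\item If $n\geq12$, then $n-g-1\geq n/2+1$ and $q^{n/6}\geq4$. So
\[ A>(q-1+q^{-1})\,q^{n/2}\geq\tfrac32\,q^{n/2}
\geq q^{n/2}+2q^{n/3}>B. \]
\end{enumerate}

\vskip 5pt

\noindent{\bf \underline{Case 2: $g=n/2$}.}
\vskip 5pt

An element of $X\cap k_g$ satisfies $b^2=\nu$, so there are at most
two of them. For an odd prime $\ell\mid n$, the map $N_{n/g}$
restricts on $k_{n/\ell}$ to the norm to $k_{g/\ell}$. Thus
\[ |X\cap k_{n/\ell}|\leq q^{g/\ell}+1\leq\tfrac32\,q^{g/\ell}, \]
and so
\[ B\leq2+\tfrac32\sum_{1\leq i\leq g/3}q^i<3q^{g/3}. \]
Since $g\geq3$, this is less than $q^g<|X|$, which proves (i).

By the Davenport--Hasse relation \cite[Theorem 5.14]{ln}, each inner
sum in \eqref{E:gauss} is minus the square of the corresponding Gauss
sum over $k_g$. Hence $-S_\gamma$ is the Kloosterman sum
\[ \sum_{x\in k_g^\times}
\psi\big(\gamma\Tr_{k_g/k}(x+\nu x^{-1})\big). \]
Weil's bound \cite[Theorem 5.45]{ln} gives
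$|S_\gamma|\leq2q^{g/2}$, and therefore
\[ A>q^{g/2}\big(q^{g/2-1}-2+2q^{-1}\big). \]
Under the hypothesis of (ii), $g$ is even.

\begin{enumerate}[$\bullet$]
\item If $g=4$, then $A>q^2\geq4$. Also $B\leq2$, since $k_4$ contains
every proper subfield of $k_8$ containing $k$.
\item If $g\geq6$, then $A>3q^{g/2}>B$.
\end{enumerate}

\vskip 5pt

This proves Proposition \ref{P:finite}.

\vskip 10pt

\end{document}
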